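\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=150mm,textheight=242mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\gfrak}{\mathfrak g}
\newcommand{\pfrak}{\mathfrak p}
\newcommand{\nfrak}{\mathfrak n}
\newcommand{\ufrak}{\mathfrak u}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
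\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\proj}[1]{\lvert#1\rangle\langle#1\rvert}
\newcommand{\SW}{S_{\mathrm W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\title[Stability of the Wehrl-type entropy]{Sharp stability in the Wehrl-type entropy problem for compact connected semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Zhang recently proved that, in every irreducible representation $V_\lambda$ of a compact connected semisimple Lie group, the Wehrl entropy is minimal exactly at the coherent states. We show that the entropy of a density matrix exceeds the minimum by at least $\eps/(12(1+\kappa_\lambda))$, where $1-\eps$ is its largest overlap with a coherent state and $\kappa_\lambda\ge0$ is given by a formula in terms of roots. The dependence on the group and the representation is optimal for every $\lambda$: as $\eps\to0$, the best constant is exactly $1/(1+\kappa_\lambda)$. We obtain a global bound and the exact asymptotic constant for R\'enyi entropies of all positive orders. We also prove that the entropy excess is at least one half of the weight that two copies of the state have outside the Cartan square $V_{2\lambda}$, and that one half is the best universal constant. The proofs turn Zhang's second variation into a comparison principle and apply it to explicit barriers.
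\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Wehrl entropy \cite{Wehrl79} of a quantum state is the differential entropy of its Husimi function, which records the overlaps of the state with the coherent states. For Glauber coherent states, Lieb \cite{Lieb} proved that it is smallest at the coherent states themselves, and Carlen \cite{Carlen} showed that there are no other minimizers. Lieb and Solovej obtained the corresponding inequality, for all convex functions of the Husimi function, for $SU(2)$ \cite{LS2} and for the symmetric representations of $SU(N)$ \cite{LS}. Kulikov \cite{Kulikov} did so for $SU(1,1)$. For general compact connected semisimple groups, Sugita \cite{Sugita} treated integer powers, and Zhang \cite{Zhang} recently settled the entropy and all positive powers, including the equality cases.

The stability problem asks how close to a coherent state a state of almost minimal entropy has to be. Frank, Nicola and Tilli \cite{FNT} answered it for Glauber states. Nicola, Riccardi and Tilli \cite{NRT,NRT2} answered it for the symmetric representations of $SU(N)$, with a constant depending on the representation. Garc\'ia-Ferrero and Ortega-Cerd\`a \cite{GO} found, for fixed $N$, a constant that is uniform over all large degrees, and they list the extension to other representations and groups as an open problem. These papers allow general convex functions. For the second moment of the Husimi function, bounds independent of the dimension are known from quantum property testing, for product states \cite{HM} and for fermionic Gaussian states and Slater determinants \cite{BCWW,IOPTZ,WL,YR}.

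\medskip

Here we prove a stable form of Zhang's theorem for every compact connected semisimple group and every irreducible representation, and we determine how the constant depends on both.

Let $G$ be such a group, with Lie algebra $\gfrak$ and Haar probability measure $\mathrm dg$. Let $\pi$ be its irreducible unitary representation on $V=V_\lambda$ with highest weight $\lambda\ne0$, dimension $d$ and unit highest-weight vector $v$. Put $v_g=\pi(g)v$ and $P_g=\proj{v_g}$. A density matrix $\sigma$ on $V$ has the Husimi function $Q_\sigma(g)=\ip{v_g}{\sigma v_g}$, and $d\int_GQ_\sigma\dd g=1$. Its R\'enyi--Wehrl entropies are
\[
 S_p(\sigma)=\frac1{1-p}\log\Bigl(d\int_GQ_\sigma^p\dd g\Bigr),\qquad p>0,\ p\ne1,
\]
and their limit at $p=1$ is the Wehrl entropy $S_1(\sigma)=\SW(\sigma)=-d\int_GQ_\sigma\log Q_\sigma\dd g$. We compare the two quantities
\[
 \cD_p(\sigma)=S_p(\sigma)-S_p(\proj v),\qquad
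 \eps(\sigma)=1-\max_{g\in G}Q_\sigma(g).
\]
In this notation, \cite[Theorem~1.2 and Corollary~1.3]{Zhang} say that $\cD_p(\sigma)>0$ whenever $\eps(\sigma)>0$.

The comparison is governed by one number. Let $\pfrak\subset\gfrak_\C$ be the stabilizer of the line $\C v$, let $\nfrak$ be the sum of the positive root spaces, and let $\varrho$ be the half-sum of the positive roots. Denote by $\cB$ the finite set of all $\beta$ such that $\Sym^2(\gfrak_\C/\pfrak)$ contains a nonzero vector of weight $-\beta$ annihilated by $\nfrak$. With $(\cdot,\cdot)$ induced by the Killing form, set
\begin{equation}\label{eq:kappa}
 \kappa(\beta)=\frac{(\beta,2\varrho-\beta)}{2(\beta,\lambda)},\qquad
 \kappa_\lambda=\max\Bigl\{0,\ \max_{\beta\in\cB}\kappa(\beta)\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $p>0$. Every density matrix $\sigma$ on $V_\lambda$ satisfies
\begin{equation}\label{eq:main}
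 \cD_p(\sigma)\ge\frac{p}{\max\{p,1\}+\kappa_\lambda}\,
 \max\Bigl\{\frac1{12},\,1-\frac32\sqrt{\eps(\sigma)}\Bigr\}\,\eps(\sigma).
\end{equation}
Moreover,
\begin{equation}\label{eq:local}
 \lim_{s\downarrow0}\ \inf_{0<\eps(\sigma)\le s}\frac{\cD_p(\sigma)}{\eps(\sigma)}
 =\frac p{p+\kappa_\lambda}.
\end{equation}
If $\kappa_\lambda>0$, then \eqref{eq:local} also holds with the infimum restricted to pure states.
\end{theorem}

For the Wehrl entropy and all higher orders, this determines the best stability constant up to an absolute factor, simultaneously in $G$, $\lambda$ and $p$:
\[
 \frac1{12}\cdot\frac p{p+\kappa_\lambda}\le
 \inf_{\eps(\sigma)>0}\frac{\cD_p(\sigma)}{\eps(\sigma)}\le\frac p{p+\kappa_\lambda},
 \qquad p\ge1.
\]
Values of $\kappa_\lambda$, including a closed formula for all representations of $SU(N)$, are given in Proposition~\ref{prop:values}. It equals $0$ for symmetric representations of $SU(N)$ and for product states, is at most $1$ for Slater determinants, and equals $2$ for fermionic Gaussian states of at least four modes. In these families the stability constant is therefore independent of the dimension. On the other hand, $\kappa_\lambda=(N-4)/2$ for the vector representation of $SO(N)$, so no positive constant works for all groups. For a fixed group, one constant works for all representations.

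\begin{corollary}\label{cor:trace}
Let $h_G$ be the largest Coxeter number of a simple factor of $\gfrak$. For every $\lambda$ and every density matrix $\sigma$ on $V_\lambda$,
\[
 \SW(\sigma)-\SW(\proj v)\ge\frac1{48(1+\kappa_\lambda)}\min_{g\in G}\norm{\sigma-P_g}_1^2
 \ge\frac1{48h_G}\min_{g\in G}\norm{\sigma-P_g}_1^2.
\]
\end{corollary}

A universal constant does exist for a different remainder, and we can find it exactly. Let $\Pi_{n\lambda}$ be the orthogonal projection of $V^{\otimes n}$ onto the Cartan component $V_{n\lambda}$, and put
\[
 \eta(\sigma)=1-\tr\bigl(\Pi_{2\lambda}(\sigma\otimes\sigma)\bigr).
\]
For a pure state, $\eta$ is the sum of the squared moduli of an orthonormal basis of the quadrics that define the coherent orbit \cite{Lichtenstein}, such as the Pl\"ucker relations.

\begin{theorem}\label{thm:cartan}
Every density matrix $\sigma$ on $V_\lambda$ satisfies
\begin{equation}\label{eq:half}
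 \SW(\sigma)-\SW(\proj v)\ge\frac12\,\eta(\sigma),
\end{equation}
and $1/2$ is the largest constant for which this holds for all $G$ and $\lambda$. More generally,
\begin{equation}\label{eq:cartanp}
 \cD_p(\sigma)\ge\frac p{2(1-p)}\log\bigl(1+(1-p)\eta(\sigma)\bigr),
 \qquad 0<p<2,\ p\ne1.
\end{equation}
\end{theorem}

We do not know the best replacement for the factor $1/12$ in \eqref{eq:main}. The maximally mixed state of a qubit shows that it is at most $2\log2-1\approx0.386$. General convex functions are not treated here.

The proofs start from the second variation along Killing fields used by Zhang \cite{Zhang}, who relates it to an argument of Frank and Lieb \cite{FrankLieb}. He evaluates it at an optimizer. We read it as a differential equation which holds at every vector $w$: the function $U=\cD_p/p$ satisfies
\[
 \Delta U+4p\,(m,\nabla U)-p(p-1)|\nabla U|^2=-4\delta,
\]
where $m$ is the moment map, $\delta\ge0$ is the excess uncertainty of $w$, and the derivatives are taken along the orbit of the complexified group. This equation has a comparison principle. Theorem~\ref{thm:cartan} follows by comparing $U$ with a function of $\eta$, and \eqref{eq:main} follows by comparing it with a function of $\eps$. The latter comparison needs two geometric facts about the coherent orbit. First, $\eps$ is smooth on the set $\{\eps<1/3\}$, whatever $G$ and $\lambda$ are. Second, the squared norm of the second fundamental form is at most $2(1+\kappa_\lambda)$. We prove this by locating a singular vector in a generalized Verma module whose highest weight is a negative multiple of $\lambda$.

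\medskip

Several ingredients have predecessors. For $p=1$, the operator above is, up to a factor, the generator of the continuous isotropic measurement studied in \cite{Jackson,KK}. Splitting a state into its nearest coherent state and a normal vector is the starting point of \cite{NRT2} and \cite{WL}. By the Gauss equation, the norm of the second fundamental form encodes the lowest eigenvalue of the curvature operator of Calabi and Vesentini \cite{CV}, which Li and Petersen \cite{LP} have studied on flag manifolds. The infinitesimal case of our Proposition~\ref{prop:gauss} says that the holomorphic sectional curvature is nonnegative. Its strict positivity is a theorem of Li and Petersen \cite{LP}, reproved by Lee \cite{Lee} through K\"ahler reduction. We need a global inequality, and the flow we use for it was suggested by Kronheimer's description of coadjoint orbits by Nahm's equations \cite{Kronheimer}.

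\medskip

Section~\ref{sec:prelim} fixes the notation and states the two geometric facts. Section~\ref{sec:variations} computes the second variations, and Section~\ref{sec:proof} proves the results above. The geometric facts are proved in Appendices~\ref{app:II} and~\ref{app:gauss}.

\section{Preliminaries on Lie groups and Lie algebras}\label{sec:prelim}

The standard facts used below can be found in \cite{Humphreys,Knapp}.

\subsection{Basic notations}
We extend $\pi$ to the complexification $G_\C$ and omit $\pi$ and $\mathrm d\pi$ from the notation. The Killing form $(\cdot,\cdot)$ is complex bilinear on $\gfrak_\C$ and positive definite on $\ii\gfrak$, with norm $|\cdot|$. The conjugation $X\mapsto X^*$ that fixes $\ii\gfrak$ corresponds to taking adjoints on $V$. Hermitian forms are linear in the second argument. We identify a weight $\mu$ with an element of $\ii\mathfrak t$, where $\mathfrak t$ is the Lie algebra of the maximal torus, and write $H_\mu$ when this element acts as an operator. Root vectors are normalized by $E_{-\alpha}=E_\alpha^*$ and $(E_\alpha,E_{-\alpha})=1$.

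Let $R=\{\alpha>0:(\lambda,\alpha)>0\}$, and let $\ufrak_\pm$ be the span of the $E_{\pm\alpha}$ with $\alpha\in R$. Then $\gfrak_\C=\pfrak\oplus\ufrak_-$. We have an orthogonal decomposition
\[
 V=\C v\oplus\cT\oplus\cN,\qquad \cT=\ufrak_-v,
\]
with projections $\Pi_\cT$ and $\Pi_\cN$. The vectors $e_\alpha=(\lambda,\alpha)^{-1/2}E_{-\alpha}v$, $\alpha\in R$, form an orthonormal basis of $\cT$. Since $\C v\oplus\cT=\gfrak_\C v$ is invariant under $\pfrak$, the normal space $\cN$ is invariant under $\ufrak_-$ and $\mathfrak t$. The operator
\[
 \Lambda=|\lambda|^2\Id-H_\lambda
\]
acts by $(\lambda,\beta)$ on vectors of weight $\lambda-\beta$. It is nonnegative, with kernel $\C v$.

The nonzero multiples of the $v_g$ form a $G_\C$-invariant cone $\cC$, whose elements we call coherent. By the Bruhat decomposition, $\{u\in\cC:\ip vu=1\}=\exp(\ufrak_-)v$. If $Y=\sum_\alpha y_\alpha E_{-\alpha}\in\ufrak_-$, then $\ip{e_\alpha}{e^Yv}$ equals $(\lambda,\alpha)^{1/2}y_\alpha$ plus a polynomial in the $y_\gamma$ with $\gamma$ of smaller height. Hence each $z\in\cT$ determines a unique vector
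\[
 u(z)\in\cC\cap(v+z+\cN),
\]
and $u(z)$ is a polynomial in $z$.

For a nonzero vector $w$ in a unitary representation, the moment map $m(w)\in\ii\gfrak$ is defined by $(m(w),T)=\ip w{Tw}/\norm w^2$ for $T\in\ii\gfrak$. The next lemma is the uncertainty principle of \cite{DelbourgoFox}.

\begin{lemma}\label{lem:uncertainty}
For $0\ne w\in V^{\otimes n}$ we have $|m(w)|\le n|\lambda|$, with equality exactly when $w$ is a multiple of some $v_g^{\otimes n}$.
\end{lemma}
\begin{proof}
After acting by $G$ we may assume $m(w)\in\ii\mathfrak t$. Then $m(w)$ is a convex combination, with positive coefficients, of the weights occurring in $w$. All weights have length at most $n|\lambda|$. Those of length $n|\lambda|$ are the Weyl conjugates of $n\lambda$, and they have multiplicity one. Strict convexity of the ball finishes the proof.
\end{proof}

Thus $\delta(w):=|\lambda|^2-|m(w)|^2$ is positive at every nonzero $w\in V\setminus\cC$.

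\subsection{Casimir identities}
Let $(T_j)$ be an orthonormal basis of $\ii\gfrak$. The Casimir element $\sum_jT_j^2$ acts by $(\mu,\mu+2\varrho)$ on a highest-weight module with highest weight $\mu$. On vectors of weight $\nu$ it also equals $(\nu,\nu+2\varrho)+2\sum_{\alpha>0}E_{-\alpha}E_\alpha$. Consequently, in a module with highest weight $t\lambda$, $t\in\R$, a vector $u$ of weight $t\lambda-\beta$ with $(\lambda,\beta)>0$ satisfies
\begin{equation}\label{eq:casimir}
 \sum_{\alpha>0}E_{-\alpha}E_\alpha u=(\lambda,\beta)\bigl(t+\kappa(\beta)\bigr)u.
\end{equation}

Put $I_p(w)=\int_G|\ip{v_g}w|^{2p}\dd g$. By Schur's lemma,
\begin{equation}\label{eq:schur}
 \int_GP_g^{\otimes n}\dd g=I_n(v)\,\Pi_{n\lambda},
 \qquad\text{and so}\qquad \cD_2=-\log(1-\eta).
\end{equation}

\subsection{The coherent orbit}
The second fundamental form is the linear map
\[
 \II:\cT\otimes\cT\to\cN,\qquad \II(Xv\otimes Yv)=\Pi_\cN XYv\quad(X,Y\in\ufrak_-).
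\]
It is symmetric, and expanding $e^Yv$ gives
\begin{equation}\label{eq:graph}
 \Pi_\cN u(z)=\tfrac12\II(z\otimes z)+O(\norm z^3).
\end{equation}
We write $\norm{\II}$ for its operator norm on the Hilbert space $\cT\otimes\cT$.

\begin{proposition}\label{prop:II}
We have $\norm{\II}^2\le2(1+\kappa_\lambda)$. If $\beta\in\cB$ and $\kappa(\beta)>0$, then there is a unit vector $y\in\cN$ of weight $\lambda-\beta$ with $E_\alpha y\in\cT$ for all $\alpha>0$.
\end{proposition}

\begin{proposition}\label{prop:gauss}
For every $z\in\cT$ we have $\norm{u(z)}^2\le\exp(\norm z^2)$. Consequently,
\begin{equation}\label{eq:reach}
 \norm{\Pi_\cN u(z)}\le\sqrt2\,\bigl(\norm{u(z)}-1\bigr),\qquad
 \norm{\II(z\otimes z)}\le\sqrt2\,\norm z^2.
\end{equation}
\end{proposition}

\subsection{Values of \texorpdfstring{$\kappa_\lambda$}{kappa} and reduction to pure states}

\begin{proposition}\label{prop:values}
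\leavevmode
\begin{enumerate}
\item[(a)] We always have $\kappa_\lambda\le h_G-1$.
\item[(b)] For $G\times G'$ acting on $V_\lambda\otimes V_{\lambda'}$, the constant is $\max\{\kappa_\lambda,\kappa_{\lambda'}\}$.
\item[(c)] Let $G=SU(N)$, and let $\lambda$ have the nonzero Dynkin labels $l_1,\dots,l_s$ at the nodes $i_1<\dots<i_s$. Put $i_0=0$, $i_{s+1}=N$ and $n_j=i_{j+1}-i_j$. Then $\kappa_\lambda$ is the largest of the numbers
\[
 0,\qquad \frac1{l_j}\quad(1\le j\le s,\ n_{j-1}\ge2,\ n_j\ge2),\qquad
 \frac{n_j}{l_j+l_{j+1}}\quad(1\le j<s).
\]
\item[(d)] For the vector representation of $SO(N)$, $N\ge5$, we have $\kappa_\lambda=(N-4)/2$. For a half-spin representation of $\mathrm{Spin}(2N)$, $N\ge4$, we have $\kappa_\lambda=2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Each $\beta\in\cB$ is a sum of two roots in $R$, so $\kappa(\beta)\le\max_{\alpha\in R}(\varrho,\alpha^\vee)/(\lambda,\alpha^\vee)$. The numerator is at most $h_G-1$, and the denominator is a positive integer.

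(b) The $\nfrak$-module $\gfrak_\C/\pfrak$ is dual to $\ufrak_+$. A nonsimple root in $R$ is the sum of a positive root and a root in $R$, so the invariants of $\gfrak_\C/\pfrak$ have weights $-\alpha$ with $\alpha$ simple. For a product, the only new elements of $\cB$ are therefore sums of two orthogonal simple roots, and these have $\kappa(\beta)=0$.

(c) An invariant of $\Sym^2(\gfrak_\C/\pfrak)$ is an $\nfrak$-invariant symmetric bilinear form $q$ on $\ufrak_+$. Invariance makes $q([X,Y],Z)$ alternating on $\ufrak_+$. Among any three strictly upper triangular matrix units, two commute, so this trilinear form vanishes. Thus $-\cB$ is the set of highest weights, for the Levi factor, of the symmetric square of $(\ufrak_+/[\ufrak_+,\ufrak_+])^*=\bigoplus_{j=1}^s\operatorname{Hom}(\C^{n_{j-1}},\C^{n_j})$.

The symmetric square of the $j$th summand contributes $2\alpha_{i_j}$ and, if $n_{j-1},n_j\ge2$, also $\alpha_{i_j-1}+2\alpha_{i_j}+\alpha_{i_j+1}$. The values of $\kappa(\beta)$ are $-1/l_j$ and $1/l_j$. The tensor product of the summands $j<j'$ contributes $\alpha_{i_j}+\alpha_{i_{j'}}$ and, if $j'=j+1$, also $\alpha_{i_j}+\alpha_{i_j+1}+\dots+\alpha_{i_{j+1}}$. The latter gives $n_j/(l_j+l_{j+1})$. The former gives $0$ unless it coincides with the latter.

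(d) Here $\ufrak_+$ is abelian, and we need the highest weights of $\Sym^2\C^{N-2}$ and $\Sym^2(\bigwedge^2\C^N)$, respectively. Each has two components, one of which gives twice a simple root and a negative $\kappa(\beta)$. In the usual coordinates the other gives $\beta=(2,0,\dots,0)$ for $\lambda=(1,0,\dots,0)$, and $\beta=(0,\dots,0,1,1,1,1)$ for $\lambda=(\frac12,\dots,\frac12)$. Now apply \eqref{eq:kappa}.
\end{proof}

For $0\ne w\in V$ we write $\cD_p(w)$, $\eps(w)$ and $\eta(w)$ for the values at $\proj w/\norm w^2$.

\begin{lemma}\label{lem:purify}
Let $r\ge2$, and let $w\in V\otimes\C^r$ be a unit vector with reduced density matrix $\sigma$ on $V$. The quantities $\cD_p(w)$, $\eps(w)$, $\eta(w)$ and the constant \eqref{eq:kappa}, computed for $G\times SU(r)$, equal $\cD_p(\sigma)$, $\eps(\sigma)$, $\eta(\sigma)$ and $\kappa_\lambda$.
\end{lemma}
\begin{proof}
The Husimi function of $w$ at $(g,h)$ is $|\ip{hf_1}{w_g}|^2$, where $f_1$ is the first basis vector of $\C^r$ and $w_g=(\langle v_g|\otimes\Id)w$ has squared norm $Q_\sigma(g)$. Its maximum over $h$ is $Q_\sigma(g)$, and its $p$th moment in $h$ is $Q_\sigma(g)^p$ times a constant depending only on $p$ and $r$. This proves the claim for $\eps$ and for $\cD_p$ with $p\ne1$. The rest follows by continuity in $p$, by \eqref{eq:schur}, and by Proposition~\ref{prop:values}(b),(c).
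\end{proof}

\section{Second variations under perturbations}\label{sec:variations}

We perturb $w$ to $e^Tw$ with $T\in\ii\gfrak$ small. A real function $f$ on $V\setminus\{0\}$ will be called \emph{regular at $w$} if
\[
 f(e^Tw)=f(w)+(\nabla f,T)+\tfrac12q(T)+o(|T|^2)
\]
for some $\nabla f\in\ii\gfrak$ and some quadratic form $q$. We then put $\Delta f=\sum_jq(T_j)$. Expanding $\ip w{e^{2T}w}$ and using the value of the Casimir element gives
\begin{equation}\label{eq:norm}
 \nabla\log\norm w^2=2m,\qquad \Delta\log\norm w^2=8(\lambda,\varrho)+4\delta.
\end{equation}
Define the nonlinear operator
\[
 \cL_pf=\Delta f+4p\,(m,\nabla f)-p(p-1)|\nabla f|^2+4\delta.
\]
If $f$ is invariant under $G$ and under multiplication by nonzero scalars, then so is $\cL_pf$.

Identity \eqref{eq:eigen} below is equivalent to the variation formulas of \cite[Proposition~4.1 and Lemma~A.1]{Zhang}. We include a short proof that covers all $p$ at once.

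\begin{lemma}\label{lem:equation}
For $p>0$, $p\ne1$, the function $U_p=\cD_p/p$ is regular at every $w\ne0$, and $\cL_pU_p=0$.
\end{lemma}
\begin{proof}
Regard $I_p$ as an integral over the compact manifold of coherent lines $x$, and let $v_x$ be a unit vector in $x$. The map $e^T$ acts on this manifold by a diffeomorphism that depends smoothly on $T$, and
\[
 |\ip{v_x}{e^Tw}|^{2p}=\norm{e^Tv_x}^{2p}\,|\ip{v_{e^Tx}}w|^{2p}.
\]
After the substitution $x'=e^Tx$, only a smooth factor of the integrand depends on $T$. Hence $T\mapsto I_p(e^Tw)$ is smooth and positive.

Since $e^Tv_g\in\cC$, invariance of Haar measure gives
\[
 \int_GI_p(e^{\Ad(h)T}w)\dd h=\int_G\int_G|\ip{he^Tv_g}w|^{2p}\dd h\dd g
 =I_p(w)\int_G\norm{e^{\Ad(g^{-1})T}v}^{2p}\dd g.
\]
Take the Euclidean Laplacian in $T$ at $T=0$. It is invariant under $\Ad(G)$, so \eqref{eq:norm} at the vector $v$ yields
\begin{equation}\label{eq:eigen}
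 \Delta\log I_p+|\nabla\log I_p|^2=\frac{\Delta I_p}{I_p}=8p(\lambda,\varrho)+4p^2|\lambda|^2.
\end{equation}
Insert $\log I_p(w)=\log I_p(v)+p\log\norm w^2-p(p-1)U_p(w)$ and use \eqref{eq:norm} again. The result is $-p(p-1)\cL_pU_p=0$.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $p>0$, $p\ne1$. Let $f$ be continuous on $V\setminus\{0\}$, invariant under multiplication by nonzero scalars, and zero on $\cC$. If $f$ is regular with $\cL_pf>0$ at every $w\notin\cC$, then $\cD_p\ge pf$.
\end{lemma}
\begin{proof}
Otherwise $U_p-f$ has a negative minimum, attained at some $w\notin\cC$. There $\nabla U_p=\nabla f$ and $\Delta U_p\ge\Delta f$, so $0=\cL_pU_p\ge\cL_pf>0$, a contradiction.
\end{proof}

We turn to the distance from the coherent orbit. Let $w\ne0$ and $\eps=\eps(w)$. After acting by $G$ and rescaling, we may assume that the Husimi function is largest at $v$ and that $\ip vw=1$. The first-order condition at this maximum gives
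\begin{equation}\label{eq:normalform}
 w=v+y,\qquad y\in\cN,\qquad \norm y^2=\frac\eps{1-\eps}.
\end{equation}
Note that $\eps<1/3$ is equivalent to $\norm y^2<1/2$.

\begin{lemma}\label{lem:distance}
Let $w=v+y$ with $y\in\cN$ and $0<\norm y^2<1/2$. Then $\eps=\eps(w)$ satisfies \eqref{eq:normalform}, and the function $\ell=-\log(1-\eps)$ is regular at $w$. Put $m=m(w)$ and $b=(\lambda,\lambda-m)$. Then $b>0$ and
\begin{equation}\label{eq:distance}
 \nabla\ell=2(m-\lambda),\qquad
 \Delta\ell\ge4\delta-\frac{8(1+\kappa_\lambda)}{1-3\eps}\,b,\qquad
 |m-\lambda|^2\le2\eps b.
\end{equation}
\end{lemma}
\begin{proof}
We have $\ell=\log\norm w^2-L$, where $L(w)=\log\max_{u\in\cC}|\ip uw|^2/\norm u^2$. For $z\ne0$, \eqref{eq:reach} gives
\[
 |\ip{u(z)}w|\le1+\sqrt2\,\norm y\bigl(\norm{u(z)}-1\bigr)<\norm{u(z)}.
\]
If $u\in\cC$ is orthogonal to $v$, then $|\ip uw|\le\norm y\norm u<\norm u$. So the maximum defining $L(w)$ is attained only on the line of $v$, which proves the first claim.

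By compactness, the maximizing lines for $e^Tw$ are close to $\C v$ when $T$ is small. Substituting $u=e^{-T}u(z)$, we get
\[
 L(e^Tw)=\max_{z\text{ near }0}\Psi(T,z),\qquad
 \Psi(T,z)=\log|\ip w{u(z)}|^2-\log\norm{e^{-T}u(z)}^2.
\]
Define a conjugate-linear operator $K$ on $\cT$ by $\ip{Kz}{z'}=\ip y{\II(z\otimes z')}$. It is symmetric for the real inner product $\Re\ip\cdot\cdot$, so \eqref{eq:reach} gives $\norm K^2\le2\norm y^2<1$. Write $\zeta=\Pi_\cT Tv$. By \eqref{eq:graph}, up to terms of third order in $(T,z)$,
\[
 \Psi(T,z)=2(\lambda,T)-\Re\ip z{(\Id-K)z}+4\Re\ip z\zeta-2\norm\zeta^2.
\]
The maximum in $z$ is nondegenerate. By the implicit function theorem, $L(e^Tw)$ is smooth near $T=0$, and
\[
 L(e^Tw)=2(\lambda,T)+4\Re\ip\zeta{(\Id-K)^{-1}\zeta}-2\norm\zeta^2+O(|T|^3).
\]
Together with \eqref{eq:norm}, this gives the formula for $\nabla\ell$.

To compute $\Delta L$, choose an orthonormal basis of $\ii\gfrak$ that contains $(E_\alpha+E_{-\alpha})/\sqrt2$ and $\ii(E_{-\alpha}-E_\alpha)/\sqrt2$ for all $\alpha\in R$. For these two elements, $\zeta$ equals $\sqrt{(\lambda,\alpha)/2}$ times $e_\alpha$ and $\ii e_\alpha$, respectively. For the remaining elements $\zeta=0$. As $K$ anticommutes with $\ii$, its odd powers cancel, and
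\[
 \Delta L=\sum_{\alpha\in R}(\lambda,\alpha)\bigl(8\ip{e_\alpha}{(\Id-K^2)^{-1}e_\alpha}-4\bigr)
 \le8(\lambda,\varrho)+\frac8{1-2\norm y^2}\sum_{\alpha\in R}(\lambda,\alpha)\norm{Ke_\alpha}^2.
\]
The vector $\II(e_\alpha\otimes e_\gamma)$ is symmetric in $\alpha,\gamma$ and has weight $\lambda-\alpha-\gamma$. By Proposition~\ref{prop:II}, the last sum is therefore
\[
 \frac12\sum_{\alpha,\gamma\in R}(\lambda,\alpha+\gamma)\,|\ip y{\II(e_\alpha\otimes e_\gamma)}|^2
 =\frac12\norm{\II^*\Lambda^{1/2}y}^2\le(1+\kappa_\lambda)\ip y{\Lambda y}.
\]
Now $b=\ip w{\Lambda w}/\norm w^2=(1-\eps)\ip y{\Lambda y}>0$ and $(1-\eps)(1-2\norm y^2)=1-3\eps$. The bound on $\Delta\ell$ follows.

Finally, $y$ is orthogonal to $\gfrak_\C v$, so $\lambda-m=\eps(\lambda-m(y))$. Since $|m(y)|\le|\lambda|$, we have $|\lambda-m(y)|^2\le2(\lambda,\lambda-m(y))$. Multiplying by $\eps^2$ gives the last inequality in \eqref{eq:distance}.
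\end{proof}

\section{Proof of the main results}\label{sec:proof}

In this section we abbreviate $\kappa=\kappa_\lambda$. By Lemma~\ref{lem:purify}, it is enough to prove the lower bounds for pure states.

\subsection{The global lower bound}

\begin{proposition}\label{prop:barrier}
Let $p>0$, $p\ne1$, and $0<s_0\le1/3$. Let $k:[0,1]\to[0,1/p]$ be continuous, of class $C^1$ on $(0,1]$, and zero on $[s_0,1]$. Suppose that
\begin{equation}\label{eq:ode}
 (1-s)\bigl(1-(p-1)k(s)\bigr)>\frac{(1+\kappa)k(s)}{1-3s}+s|k'(s)|,\qquad 0<s<s_0.
\end{equation}
Then
\[
 \cD_p(w)\ge p\int_0^{\eps(w)}\frac{k(s)}{1-s}\dd s\qquad\text{for all }w\ne0.
\]
\end{proposition}
\begin{proof}
Let $f(w)$ be the integral. We check the hypothesis of Lemma~\ref{lem:comparison} at a vector $w\notin\cC$, with $\eps=\eps(w)$.

If $\eps\ge s_0$, then $k(\eps)=k'(\eps)=0$. Since $\eps(\cdot)$ is locally Lipschitz, it follows that $f(e^Tw)=f(w)+o(|T|^2)$. Hence $\cL_pf=4\delta>0$.

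If $\eps<s_0$, we may assume \eqref{eq:normalform} and apply Lemma~\ref{lem:distance}. As a function of $\ell$, $f$ has first derivative $k=k(\eps)$ and second derivative $(1-\eps)k'$. Put $a=|m-\lambda|^2$, so that $\delta=2b-a$ and $(m,m-\lambda)=a-b$. With $\theta=1-(p-1)k\ge0$, \eqref{eq:distance} gives
\begin{align*}
 \tfrac14\cL_pf
 &\ge(1+k)(2b-a)-\frac{2(1+\kappa)kb}{1-3\eps}+(1-\eps)k'a+2pk(a-b)-p(p-1)k^2a\\
 &=2b\Bigl(\theta-\frac{(1+\kappa)k}{1-3\eps}\Bigr)-a\bigl((1-pk)\theta-(1-\eps)k'\bigr).
\end{align*}
The last bracket is at most $\theta+|k'|$, and $a\le2\eps b$. Therefore
\[
 \tfrac14\cL_pf\ge2b\Bigl((1-\eps)\theta-\frac{(1+\kappa)k}{1-3\eps}-\eps|k'|\Bigr)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: the inequality \eqref{eq:main}]
By continuity in $p$ we may assume $p\ne1$. Put $n=\max\{p,1\}+\kappa$ and $x=\sqrt{3s}$, and take
\[
 k=\frac\psi n,\qquad \psi(s)=(1-x)_+^2(1+x),\qquad s_0=\frac13.
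\]
Then $0\le\psi\le1$, so $k\le1/p$ and $n-(p-1)\psi\ge1+\kappa\ge1$. Thus \eqref{eq:ode} follows once we know that $1-s>\psi/(1-3s)+s|\psi'|$. For $0<x<1$,
\[
 1-s-\frac\psi{1-3s}-s|\psi'|
 =x-\frac{x^2}3-\frac x2(1+2x-3x^2)=\frac x6(3-8x+9x^2)>0.
\]
Proposition~\ref{prop:barrier} now gives $\cD_p\ge(p/n)\,\Xi(\eps)$, where $\Xi(\eps)=\int_0^\eps\psi(s)(1-s)^{-1}\dd s$.

On $[0,1/3]$ the integrand equals $(1-x)(1-3s)/(1-s)$, which is decreasing, and afterwards it vanishes. So $\Xi$ is concave and $\Xi(\eps)\ge\eps\,\Xi(1)$. Here
\[
 \Xi(1)\ge\int_0^{1/3}\psi(s)(1+s)\dd s=\frac7{90}+\frac{11}{1890}>\frac1{12}.
\]
Also $\psi\ge1-\frac54x$, because $x^2-x^3\le x/4$. Hence $\Xi(\eps)\ge\eps-\frac{5\sqrt3}6\eps^{3/2}\ge\eps(1-\frac32\sqrt\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trace}]
Combine \eqref{eq:main} for $p=1$ with Proposition~\ref{prop:values}(a) and the inequality $\norm{\sigma-P_g}_1\le2\sqrt{1-Q_\sigma(g)}$. The latter is an equality for pure states and extends to mixtures by concavity of the square root.
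\end{proof}

\subsection{The asymptotic constant}

\begin{proposition}\label{prop:extremal}
Let $y\in\cN$ be a unit vector of weight $\lambda-\beta$ with $\kappa(\beta)=\kappa$ and $E_\alpha y\in\cT$ for all $\alpha>0$. Then, for every $p>0$,
\[
 \cD_p(v+ry)=\frac p{p+\kappa}\,r^2+o(r^2)\qquad(r\downarrow0).
\]
\end{proposition}
\begin{proof}
Write $A=\ip{v_g}v$ and $B=\ip{v_g}y$. The real-analytic function $A$ is nonzero almost everywhere. We first show that
\begin{equation}\label{eq:weighted}
 \int_G|A|^{2p-2}|B|^2\dd g=\frac{1+\kappa}{p(p+\kappa)}\,I_p(v),\qquad p>0.
\end{equation}
Let $p$ be an integer. By \eqref{eq:schur}, the left side equals $I_p(v)\norm{y_p}^2$, where $y_p=\Pi_{p\lambda}(v^{\otimes(p-1)}\otimes y)$. For $X\in\ufrak_-$ we have $\Pi_{p\lambda}(v^{\otimes(p-1)}\otimes Xv)=p^{-1}X(v^{\otimes p})$, which has squared norm $\norm{Xv}^2/p$. Hence $\norm{E_\alpha y_p}^2=\norm{E_\alpha y}^2/p$. Summing over $\alpha>0$ and using \eqref{eq:casimir} in $V_{p\lambda}$ and in $V$, we obtain $(p+\kappa)\norm{y_p}^2=(1+\kappa)/p$. This is \eqref{eq:weighted} for integers.

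For real $p$, the two sides of \eqref{eq:weighted} are the moments of order $p-1$ of two finite measures on $[0,1]$. One is the image of $|B|^2\dd g$ under $|A|^2$. The other is the image of the measure $(1+\kappa)|A|^2t^\kappa\dd g\dd s\dd t$ on $G\times[0,1]^2$ under $|A|^2st$. Their moments of orders $0,1,2,\dots$ agree, so the measures coincide, and \eqref{eq:weighted} follows.

Let $\Phi(x)=x^p$ if $p\ne1$, and $\Phi(x)=x\log x$ if $p=1$. Put $F(w)=\int_G\Phi(|\ip{v_g}w|^2)\dd g$. Since $v$ and $y$ have different weights, invariance under the maximal torus shows that $F(v+re^{\ii\varphi}y)$ does not depend on $\varphi$. Thus
\[
 \frac{F(v+ry)-F(v)}{r^2}=\int_G\frac1{2\pi r^2}\int_0^{2\pi}
 \Bigl[\Phi(|A+re^{\ii\varphi}B|^2)-\Phi(|A|^2)\Bigr]\dd\varphi\dd g.
\]
Where $A\ne0$, the outer integrand tends to $\bigl(\Phi'(|A|^2)+|A|^2\Phi''(|A|^2)\bigr)|B|^2$. For $r\le1$ its modulus is at most $C|B|^2(1+|A|^{2p-2})$ if $p\ne1$, and at most $C|B|^2(1+|\log|A||)$ if $p=1$. This follows from Taylor's formula when $r|B|\le|A|/2$, and by estimating the two terms separately when $r|B|>|A|/2$. Both majorants are integrable by \eqref{eq:weighted}, so dominated convergence applies.

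For $p\ne1$ we obtain
\[
 \frac{I_p(v+ry)}{(1+r^2)^pI_p(v)}=1+\Bigl(\frac{p(1+\kappa)}{p+\kappa}-p\Bigr)r^2+o(r^2)
 =1+\frac{p(1-p)}{p+\kappa}\,r^2+o(r^2),
\]
which is the claim. For $p=1$, differentiating \eqref{eq:weighted} at $p=1$ shows that the limit is
\[
 \int_G(2+\log|A|^2)|B|^2\dd g=F(v)+\frac1d\Bigl(1-\frac1{1+\kappa}\Bigr).
\]
The Wehrl entropy of the state defined by $w$ is $\log\norm w^2-dF(w)/\norm w^2$, and the claim follows in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: the limit \eqref{eq:local}]
We begin with the upper bound. If $\kappa>0$, Proposition~\ref{prop:II} provides a vector $y$ as in Proposition~\ref{prop:extremal}. By Lemma~\ref{lem:distance}, $\eps(v+ry)=r^2/(1+r^2)$ for small $r$, so $\cD_p/\eps\to p/(p+\kappa)$ along these pure states. If $\kappa=0$, consider $G\times SU(2)$ acting on $V\otimes\C^2$, and take $y=e_\alpha\otimes f_2$, where $\alpha\in R$ is simple and $f_2$ is the second basis vector. This vector is normal, every positive root vector maps it into the tangent space, and $\beta$ is a sum of two orthogonal simple roots, so $\kappa(\beta)=0$. The same argument applies, and Lemma~\ref{lem:purify} transfers the conclusion to the reduced states on $V$.

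The lower bound for $p\ge1$ is contained in \eqref{eq:main}. For $p<1$, put
\[
 n=p+\kappa,\qquad \nu=\min\{n/4,1\},\qquad s_0=\frac n{15(1+\kappa)},\qquad x=(s/s_0)^\nu,
\]
and take $k=\psi/n$ with $\psi=(1-x)_+^2$. For $0<s<s_0$ we have $1-\psi\ge x$, $s|\psi'|\le nx/2$ and $s\le s_0x\le1/15$. The difference of the two sides of \eqref{eq:ode}, multiplied by $n$, equals
\[
 n(1-\psi)-s\bigl(n+(1-p)\psi\bigr)-\frac{3s(1+\kappa)\psi}{1-3s}-s|\psi'|
 \ge\frac{nx}2-7(1+\kappa)s>0.
\]
So Proposition~\ref{prop:barrier} applies, and $k(0)=1/(p+\kappa)$ gives the lower bound.
\end{proof}

\subsection{The Cartan square}

\begin{proof}[Proof of Theorem~\ref{thm:cartan}]
Let $0<p<2$, $p\ne1$, and $w\notin\cC$. Put $\omega=(\Id-\Pi_{2\lambda})(w\otimes w)$, so that $\eta=\norm\omega^2/\norm w^4$. By \eqref{eq:schur} and \eqref{eq:main} for $p=2$, we have $0<\eta<1$. Let $\mu=m(\omega)/2$. Since $\omega$ is orthogonal to $V_{2\lambda}$, Lemma~\ref{lem:uncertainty} gives $|\mu|<|\lambda|$. Differentiating, we find $\nabla\eta=4\eta(\mu-m)$, and hence
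\begin{equation}\label{eq:drift}
 -4(m,\nabla\eta)=8\eta\bigl(|m|^2-|\mu|^2+|m-\mu|^2\bigr)
 >-8\eta\delta+\frac{|\nabla\eta|^2}{2\eta}.
\end{equation}
Lemma~\ref{lem:equation} for $U_2=-\frac12\log(1-\eta)$ reads $\Delta\eta+8(m,\nabla\eta)=-8\delta(1-\eta)$. Adding $2-p$ times \eqref{eq:drift} and writing $c=1+(1-p)\eta>0$, we obtain
\[
 \Delta\eta+4p\,(m,\nabla\eta)>-8\delta c+\frac{2-p}{2\eta}|\nabla\eta|^2.
\]
The function $f=(\log c)/(2(1-p))$ has first derivative $1/(2c)$ and second derivative $-(1-p)/(2c^2)$ with respect to $\eta$. Therefore
\[
 \cL_pf>\Bigl(\frac{2-p}{4\eta c}-\frac{1-p}{2c^2}+\frac{p(1-p)}{4c^2}\Bigr)|\nabla\eta|^2
 =\frac{2-p}{4\eta c^2}|\nabla\eta|^2\ge0.
\]
Lemma~\ref{lem:comparison} gives \eqref{eq:cartanp}, and letting $p\to1$ gives \eqref{eq:half}.

For the optimality, take the vector representation of $SO(N)$, where $\kappa=(N-4)/2$, and the vectors $v+ry$ of Proposition~\ref{prop:extremal}. That proposition with $p=1$ and $p=2$ shows that
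\[
 \lim_{r\downarrow0}\frac{\cD_1(v+ry)}{\eta(v+ry)}=\frac{2+\kappa}{2(1+\kappa)}=\frac N{2(N-2)},
\]
which tends to $1/2$ as $N\to\infty$.
\end{proof}

\appendix
\section{The second fundamental form}\label{app:II}

\begin{proof}[Proof of Proposition~\ref{prop:II}]
For real $t\ne0$, let $M_t=U(\gfrak_\C)\otimes_{U(\pfrak)}\C_{t\lambda}$ be the generalized Verma module, with generator $v_t$. It carries the Hermitian Shapovalov form, determined by $\ip{v_t}{v_t}_t=1$ and $\ip{Xu}{u'}_t=\ip u{X^*u'}_t$. The quotient of $M_1$ by the radical of this form is $V$.

Let $F_j\subset M_t$ be spanned by products of at most $j$ elements of $\gfrak_\C$ applied to $v_t$. Each $F_j$ is invariant under $\pfrak$, and the Poincar\'e--Birkhoff--Witt theorem gives $F_2/F_1\cong\Sym^2(\gfrak_\C/\pfrak)$ as $\nfrak$-modules. We identify this space with the symmetric tensors in $\cT\otimes\cT$, sending the class of $XYv_t$ to
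\[
 \xi_{XY}=\tfrac12(Xv\otimes Yv+Yv\otimes Xv),\qquad X,Y\in\ufrak_-.
\]
For $X,Y,Z\in\ufrak_-$, commuting $Z^*$ to the right gives
\begin{equation}\label{eq:low}
 \ip{Zv_t}{Xv_t}_t=t\ip{Zv}{Xv},\qquad
 \ip{Zv_t}{XYv_t}_t=t\bigl(H_\lambda,[[Z^*,X],Y]\bigr).
\end{equation}
In particular the form is nondegenerate on $F_1=\C v_t\oplus\ufrak_-v_t$. Every symmetric tensor $\xi$ thus has a unique lift $u_t(\xi)$ to $N_t=F_2\cap F_1^\perp$. By \eqref{eq:low}, $u_t(\xi_{XY})=(XY-W)v_t$ with $W\in\ufrak_-$ independent of $t$. We claim that
\begin{equation}\label{eq:shapovalov}
 \ip{u_t(\xi)}{u_t(\xi)}_t=t\bigl(\norm{\II\xi}^2+2(t-1)\norm\xi^2\bigr).
\end{equation}

Any $D\in\gfrak_\C$ satisfies $Dv_t=t(H_\lambda,D)v_t+D_-v_t$, where $D_-$ is its component in $\ufrak_-$. Apply this to the three commutators in
\[
 Z^*XYv_t=[[Z^*,X],Y]v_t+Y[Z^*,X]v_t+X[Z^*,Y]v_t.
\]
Up to a multiple of $v_t$, the result is $t\bigl(\ip{Zv}{Xv}Y+\ip{Zv}{Yv}X\bigr)v_t$ plus a combination, with coefficients independent of $t$, of products of one or two elements of $\ufrak_-$ applied to $v_t$. Pairing with $Z'v_t$ for $Z'\in\ufrak_-$ and using \eqref{eq:low}, we get
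\[
 \ip{ZZ'v_t}{XYv_t}_t=2t^2\ip{\xi_{ZZ'}}{\xi_{XY}}+t\cdot\mathrm{const}.
\]
The terms involving $W$ are linear in $t$. So the left side of \eqref{eq:shapovalov} is $2t^2\norm\xi^2$ plus a constant multiple of $t$. The image of $u_1(\xi)$ in $V$ is $\II\xi$, which fixes the constant and proves \eqref{eq:shapovalov}.

To prove the norm bound, we may assume that $k:=\frac12\norm{\II}^2-1$ is positive. Take $t=-k$. By \eqref{eq:shapovalov}, the form is positive semidefinite on $N_t$ and has a nonzero null space $N_t^0$. This null space is spanned by weight vectors and is orthogonal to all of $F_2$. Choose $0\ne u\in N_t^0$ of weight $t\lambda-\beta$, with $\beta$ of minimal height. For $\alpha>0$, the vector $E_\alpha u$ lies in $F_2$, and it is orthogonal to $F_1$ because $E_{-\alpha}F_1\subset F_2$. Thus $E_\alpha u\in N_t$. By \eqref{eq:casimir},
\begin{equation}\label{eq:sumzero}
 \sum_{\alpha>0}\ip{E_\alpha u}{E_\alpha u}_t=(\lambda,\beta)\bigl(t+\kappa(\beta)\bigr)\ip uu_t=0.
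\end{equation}
All terms are nonnegative, so $E_\alpha u\in N_t^0$, and minimality forces $E_\alpha u=0$. Hence $\beta\in\cB$, and \eqref{eq:casimir} gives $t+\kappa(\beta)=0$. We conclude that $k=\kappa(\beta)\le\kappa_\lambda$.

For the second assertion, let $\xi\ne0$ be an $\nfrak$-invariant element of $\Sym^2(\gfrak_\C/\pfrak)$ of weight $-\beta$, with $\kappa(\beta)>0$. For every $t\ne0$ and $\alpha>0$, the vector $E_\alpha u_t(\xi)$ lies in $F_1$ and is orthogonal to $v_t$, so it lies in $\ufrak_-v_t$. For $t=1$ this says that $E_\alpha\II\xi\in\cT$. It remains to see that $\II\xi\ne0$. Take $t=-\kappa(\beta)$ and $u=u_t(\xi)$. Then \eqref{eq:sumzero} holds again, and the form is negative definite on $\ufrak_-v_t$. So $E_\alpha u=0$ for all $\alpha>0$. Since $u\in\ufrak_-M_t$, it follows that $\ip uu_t=0$. By \eqref{eq:shapovalov}, $\norm{\II\xi}^2=2(1+\kappa(\beta))\norm\xi^2>0$, and we take $y=\II\xi/\norm{\II\xi}$.
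\end{proof}

\section{The Gaussian bound for coherent vectors}\label{app:gauss}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
For $t\le0$ put $z_t=e^{t\Lambda}z=Y_tv$, where $Y_t=\sum_{\alpha\in R}y_\alpha(t)E_{-\alpha}$. Let
\[
 X_t=2[Y_t,H_\lambda]=2\sum_{\alpha\in R}(\lambda,\alpha)y_\alpha(t)E_{-\alpha},
\]
so that $X_tv=2\Lambda z_t$. For every $Z\in\ufrak_-$, the second identity in \eqref{eq:low}, read in $V$, and the invariance of the Killing form give
\[
 \ip{Zv}{X_tz_t}=\bigl(H_\lambda,[[Z^*,X_t],Y_t]\bigr)
 =\bigl([Z^*,X_t],[Y_t,H_\lambda]\bigr)=\tfrac12\bigl([Z^*,X_t],X_t\bigr)=0.
\]
Since $X_tz_t$ is also orthogonal to $v$, it lies in $\cN$.

Let $w_t$ solve the linear equation
\[
 \dot w_t=(X_t-\Lambda)w_t,\qquad w_0=u(z).
\]
The coefficient lies in $\gfrak_\C+\C\Id$, so $w_t\in\cC$. It also preserves $\cN$, so the equation descends to $V/\cN$. There it is solved by $v+z_t$, because $(X_t-\Lambda)(v+z_t)=\Lambda z_t+X_tz_t$. By uniqueness, $w_t=u(z_t)$. In particular $w_t\to v$ as $t\to-\infty$.

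Put $T=\frac12(X_t+X_t^*)$ and $m=m(w_t)$. Then $(T,\lambda)=0$, and $|m|=|\lambda|$ because $w_t$ is coherent. Hence
\[
 \frac{\mathrm d}{\mathrm dt}\log\norm{w_t}^2=2(T,m)-2(\lambda,\lambda-m)
 =2(T,m-\lambda)-|m-\lambda|^2\le|T|^2.
\]
On the other hand,
\[
 |T|^2=2\sum_{\alpha\in R}(\lambda,\alpha)^2|y_\alpha(t)|^2=2\ip{z_t}{\Lambda z_t}
 =\frac{\mathrm d}{\mathrm dt}\norm{z_t}^2.
\]
Integrating over $(-\infty,0]$ yields $\log\norm{u(z)}^2\le\norm z^2$.

With $r=\norm{u(z)}\ge1$, it follows that
\[
 \norm{\Pi_\cN u(z)}^2=r^2-1-\norm z^2\le r^2-1-2\log r\le2(r-1)^2.
\]
The last step holds because $r^2-4r+3+2\log r$ vanishes at $r=1$ and has derivative $2(r-1)^2/r$. This is the first inequality in \eqref{eq:reach}. For the second, replace $z$ by $sz$, divide by $s^2$ and let $s\to0$, using \eqref{eq:graph}.
\end{proof}

\end{document}
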